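# A SHORT PROOF OF THE CAPORASO–HARRIS FORMULA

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The general member of a Severi variety
3. The hyperplane section: its components
4. The hyperplane section: branches and multiplicities

References

## 1. Introduction

In this paper we give a short proof of the recursion of Caporaso and Harris [CH2] for the degrees of the generalized Severi varieties of plane curves. We also prove the two geometric theorems behind it. These list the components of a special hyperplane section, and give the number of branches along each component and the multiplicity of each branch.

The original proof finds the components by semistable reduction. It finds the multiplicities by studying a blow-up of a product of versal deformation spaces of tacnodes, building on [CH1]; related results are due to Ran [R]. A recent complete account is [B]. Vakil [V] recast the argument in terms of stable maps. The recursion can also be deduced from the degeneration formula for Gromov–Witten invariants ([IP]; see also [Li]). Gathmann and Markwig [GM] proved its tropical version, which applies to complex curves by way of a correspondence theorem such as that of [M].

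Our method is to regard a plane curve as a branched cover of the fixed line $L=\{y=0\}$, and to follow its branch points instead of its nodes. The Riemann–Hurwitz formula over a disc, with the argument principle for $y$, then replaces semistable reduction. For the multiplicities we write a curve as $yG(x,y)+s\,h(x)=0$. At each tacnode of the limit curve, a change of the variable $x$ turns the discriminant into a polynomial $Q^2-4s\xi^i$. The conditions on its branch points can be solved exactly, so no deformation theory of tacnodes is needed.

### 1.1. Notation

We work over $\mathbb C$. For finitely supported sequences $\alpha=(\alpha_1,\alpha_2,\dots)$ of nonnegative integers put
$$|\alpha|=\sum\alpha_i,\qquad I\alpha=\sum i\alpha_i,\qquad I^\alpha=\prod i^{\alpha_i},\qquad \binom{\alpha}{\alpha'}=\prod\binom{\alpha_i}{\alpha_i'}.$$
Let $\operatorname{lcm}(\alpha)$ be the least common multiple of the $i$ with $\alpha_i\neq0$, with $\operatorname{lcm}(0)=1$. Inequalities are termwise, and $e_k$ is the $k$-th unit sequence.

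A reduced plane curve $X$, possibly reducible, with normalization $\nu:C\to X$, has *genus* $g=1-\chi(\mathcal O_C)$. Fix a line $L$ and distinct points $\Omega=\{p_{i,j}\}_{1\le j\le\alpha_i}$ on it, and let $I\alpha+I\beta=d$. We say that $X$ has *type* $(d,\delta,\alpha,\beta,\Omega)$ if it has degree $d$ and genus $g=\binom{d-1}2-\delta$, does not contain $L$, and
$$\nu^*L=\sum_{j\le\alpha_i} i\,q_{i,j}+\sum_{j\le\beta_i} i\,r_{i,j},\qquad \nu(q_{i,j})=p_{i,j},\tag{1}$$
for some points $q_{i,j},r_{i,j}$ of $C$. The $p_{i,j}$ are its *assigned* points and the $\nu(r_{i,j})$ its *unassigned* points. We call $X$ *ordinary* if these $|\alpha|+|\beta|$ points are distinct smooth points of $X$, and all singularities of $X$ are nodes. There are then $\delta$ nodes.

The *generalized Severi variety*
$$V=V^{d,\delta}(\alpha,\beta)(\Omega)$$
is the closure of the set of curves of this type in the projective space of curves of degree $d$. Its degree is denoted $N^{d,\delta}(\alpha,\beta)$.

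### 1.2. The recursion

For $d=1$ the varieties are linear spaces, so let $d\geq2$. Call $(\delta',\alpha',\beta')$ *admissible* if
$$\alpha'\le\alpha,\quad \beta'\ge\beta,\quad I\alpha'+I\beta'=d-1,\quad 0\le\delta'\le\delta,\quad \delta-\delta'+|\beta'-\beta|=d-1.$$

**Theorem 1.1** (Caporaso–Harris). *With the second sum running over the admissible triples,*
$$N^{d,\delta}(\alpha,\beta)=\sum_{k:\,\beta_k>0}k\,N^{d,\delta}(\alpha+e_k,\beta-e_k)+\sum I^{\beta'-\beta}\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}N^{d-1,\delta'}(\alpha',\beta').$$

### 1.3. The geometric statements

Let $p\in L\setminus\Omega$, and let $H_p$ be the hyperplane of curves through $p$. Curves of degree $d-1$ are regarded as curves of degree $d$ by adding $L$.

**Theorem 1.2.** *Every component of $V\cap H_p$ is a component of one of the following varieties $V'$, no two of which share a component:*

a. *$V^{d,\delta}(\alpha+e_k,\beta-e_k)(\Omega\cup\{p\})$, where $\beta_k>0$ and $p$ is assigned the order $k$;*

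b. *$V^{d-1,\delta'}(\alpha',\beta')(\Omega')$, where $(\delta',\alpha',\beta')$ is admissible and $\Omega'$ consists, for each $i$, of $\alpha_i'$ of the points $p_{i,j}$, still assigned the order $i$.*

**Theorem 1.3.** *Each of these varieties $V'$ lies in $V\cap H_p$. At a general point of any component of $V'$:*

a. *in case (a), $V$ is smooth and meets $H_p$ with multiplicity $k$ along $V'$;*

b. *in case (b), $V$ has $\binom{\beta'}{\beta}I^{\beta'-\beta}/\operatorname{lcm}(\beta'-\beta)$ branches, and each meets $H_p$ with multiplicity $\operatorname{lcm}(\beta'-\beta)$ along $V'$.*

Theorem 1.1 follows by Bézout's theorem, since there are $\binom\alpha{\alpha'}$ choices of $\Omega'$. We never need $\Omega$ or $p$ to be general. Induction on $d$ and $|\beta|$ therefore also shows that the degree does not depend on $\Omega$.

Much in what follows is borrowed. From [CH2] we take the plan of comparing a genus bound with a dimension count, and the indexing of branches by subsets $\Lambda$. The dimension count descends from [Z], [AC] and [H]; see also Dedieu's lecture on logarithmic Severi varieties in [B]. Shevchishin [Sh] studied local Severi loci through branched covers of a disc. Lemma 4.1 with $i=0$ is Levinson's normal form [Le]. Lemma 4.2(b) is a classical property of Chebyshev polynomials. It amounts to the one special slice of the deformation space of a tacnode that is computed directly in [CH1], and Chebyshev polynomials play a similar role in [S] and [SS]. The resulting equations $t_j^{m_j}=s$ are familiar from admissible covers [HM] and relative stable maps [Li].

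The two steps we have not seen elsewhere are the use of Lemma 3.1 to classify the limits, and the exact reduction in 4.3 of the whole local problem to Lemma 4.2. Apart from textbook facts, the only result we quote is the standard lower bound for the dimension of a space of maps, stated in 2.2.

## 2. The general member of a Severi variety

### 2.1. Statements

Put $\rho=2d+g-1+|\beta|$. In this section $d\ge1$ is arbitrary.

**Proposition 2.1.** *Every component of $V$ has dimension $\rho$. Its general member is ordinary, with unassigned points outside any given finite subset of $L$.*

We always use affine coordinates $(x,y)$ with $L=\{y=0\}$, otherwise general.

**Lemma 2.2.** *Let $X$ be an ordinary curve of degree $d$. There is a polynomial of degree at most $d$ with any given restriction to $L$ (of degree at most $d$) and any given values at the nodes of $X$.*

### 2.2. Proofs

Let $K$ be a canonical divisor of $C$ and $H$ the pullback of the line at infinity. By Serre duality,
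$$H^1(C,K+2H-E)=0\quad\text{if }\deg E<\deg 2H\text{ on each component of }C.\tag{2}$$

*Proof of Proposition 2.1.* We start with the lower bound. For a family of smooth projective curves of genus $g$ over a smooth base $B$, the space of maps of degree $d$ from its fibers to $\mathbb P^2$ has dimension at least $\dim B+3d+2(1-g)$ at every point [K, Theorem II.1.7].

Let $X$ have the given type. Apply this bound at $\nu$ to a semiuniversal deformation of $C$, for which $\dim B=h^1(T_C)$. Mark $|\alpha|+|\beta|$ points on the source, not necessarily distinct. The equality of divisors in (1) is given by $d$ equations, and then the conditions $\nu(q_{i,j})=p_{i,j}$ by $|\alpha|$ more. Maps near $\nu$ are birational onto their images, so the marked maps with a given image form a set of dimension $h^0(T_C)$. Since $h^1(T_C)-h^0(T_C)=3g-3$, we get
$$\dim_XV\ \ge\ (3g-3)+3d+2(1-g)+|\beta|-d=\rho .$$

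Now let $X=\{F=0\}$ be general in a component of $V$. By generic smoothness, $V$ is smooth near $X$ and the normalizations of the nearby curves form a smooth family. The points of $C$ over $L$ or over singular points of $X$ extend to disjoint sections, along which all incidences and orders of contact with $L$ persist.

Let $v\in T_XV$. Choose a local coordinate $u$ on the fibers, and write a dot for the derivative along $v$ with $u$ fixed. Contracting the form $\omega=dx\wedge dy/y$ with $(\dot x,\dot y)$ gives a meromorphic differential on $C$:
$$\eta_v=\frac{\dot x\,dy-\dot y\,dx}{y}=\frac{\dot F\,dx}{y\,F_y}.$$
The second expression comes from differentiating $F(x,y)=0$. It shows that $\eta_v$ is independent of $u$ and that $v\mapsto\eta_v$ is injective.

Since $\omega$ has a double pole at infinity, the poles of $\eta_v$ away from $L$ are bounded by $2H$. At a point over $L$, choose $u$ so that $y=u^m$ throughout the family, and write $x=x_0+x_1u+\cdots$. Then
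$$\eta_v=m\left(\frac{\dot x_0}{u}+\dot x_1+\cdots\right)du.\tag{3}$$
At the points $q_{i,j}$ we have $\dot x_0=0$. Let $R$ be the reduced sum of the other points over $L$. Then
$$\rho\le\dim T_XV\le h^0(K+2H+R)=2d+g-1+\deg R\le\rho .$$
So the dimension is $\rho$, the points $q_{i,j},r_{i,j}$ are distinct, and every section of $K+2H+R$ is some $\eta_v$. We now apply (2) three times.

First take $E=0$. The residues $m\dot x_0$ at the $r_{i,j}$ can be prescribed freely, so the unassigned points move independently along $L$. For general $X$ they are therefore distinct, and they avoid $\Omega$ and any given finite set.

Next take for $E$ a point over $L$. Some $\eta_v$ is regular and nonzero there, so by (3) $x_1$ does not vanish identically on the family. Hence the general $X$ is smooth along $L$.

Finally let $z\notin L$ be a singular point of $X$, and take for $E$ the sum of its distinct preimages $c_1,\dots,c_k$. On each component $\deg E\le\deg H$, so the values
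$$\eta_v(\partial_u)\big|_{c_j}=\omega\big(\dot z,\,d\nu_{c_j}(\partial_u)\big)$$
can be prescribed freely. The $k$ vectors $d\nu_{c_j}(\partial_u)\in T_z\mathbb P^2$ are thus linearly independent, and $z$ is a node. ∎

*Proof of Lemma 2.2.* Since we may add multiples of $y$, it suffices to prescribe values at the nodes by a polynomial of degree at most $d-1$. By adjunction, the sections of $\mathcal O_X(d-1)$ vanishing at the nodes form the sheaf $\nu_*\mathcal O_C(K+2H)$, whose $H^1$ vanishes by (2). So global sections of $\mathcal O_X(d-1)$ take arbitrary values at the nodes, and all of them come from polynomials. ∎

## 3. The hyperplane section: its components

### 3.1. Branch points over a disc

Let $X_0\in V$, and let $Y_n\to X_0$ be a sequence of ordinary curves of the given type. Let $X$ be the reduced union of the components of $X_0$ other than $L$. For now $X_0$ may be nonreduced and arbitrarily singular.

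Take the coordinates general with respect to $X_0$, $\Omega$ and $p$, and view $x$ as a projection onto $L$. Its center is not on $X_0$, the curve $X\cup L$ is smooth and unramified over $x=\infty$, and $\Omega\cup\{p\}$ lies in the affine part of $L$. If $X$ is nodal, the vertical line through a node or a point of $X\cap L$ is transverse to every branch of $X$ and contains no other such point.

For a reduced curve $Y\not\supset L$ missing the center, define

- $b(Y)$: the degree of the ramification divisor of $x$ on the normalization of $Y$;
- $e(Y)$: the number of branches of $Y$ centered on $L$.

For a disc $D\subset L$, let $b_D$ and $e_D$ count only what lies over $D$. The Riemann–Hurwitz formula gives $b=2d+2g-2$, so the dimension formula reads
$$\rho=d+\tfrac12b+|\beta|.\tag{4}$$

Call a closed disc $D$ with center $z$ *small* if $X\cup L$ is an unbranched cover of $D\setminus\{z\}$, and $\partial D$ contains no branch point of any $Y_n$ and no point of any $Y_n\cap L$. The last condition excludes only countably many radii.

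**Lemma 3.1.** *If $D$ is small and $n$ is large, then*
$$b_D(Y_n)\ge b_D(X)\qquad\text{and}\qquad \tfrac12b_D(Y_n)+e_D(Y_n)\ge\tfrac12b_D(X)+e_D(X).$$

*Proof.* Over $D$ the normalization of $X$ is a union of discs, each totally ramified over $z$. Hence $b_D(X)=\sum(\deg\sigma-1)$, where $\sigma$ runs over their boundary circles and degrees are taken over $\partial D$.

Let $\Sigma$ be a connected component of the normalization of $Y_n$ over $D$, with genus $g_\Sigma$ and $k_\Sigma$ boundary circles. By Riemann–Hurwitz its ramification is
$$\deg\Sigma-\chi(\Sigma)=\sum_{\sigma'\subset\partial\Sigma}(\deg\sigma'-1)+2(g_\Sigma+k_\Sigma-1).$$
For large $n$, the part of $Y_n$ over $\partial D$ lies in thin disjoint tubes around the circles $\sigma$ and the circle $\partial D\subset L$. The tube around $\sigma$ contains at least one boundary circle $\sigma'$. Choose one. It covers $\sigma$, so $\deg\sigma'\ge\deg\sigma$, and therefore
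$$b_D(Y_n)-b_D(X)\ \ge\ 2\sum_\Sigma(k_\Sigma-1)\ \ge\ 0.$$

Mark the chosen circle $\sigma'$ whenever $\sigma$ bounds a branch centered on $L$. There are $e_D(X)$ marked circles, and $y$ has positive winding number on each. If all boundary circles of $\Sigma$ are marked, the argument principle shows that $y$ has a zero on $\Sigma$. So in every case the number of marked circles of $\Sigma$ is at most $k_\Sigma-1$ plus the number of distinct zeros of $y$ on $\Sigma$. Summing gives
$$e_D(X)\le\sum_\Sigma(k_\Sigma-1)+e_D(Y_n),$$
and the second inequality follows. ∎

### 3.2. Adding up the discs

**Proposition 3.2.** *We have*
$$\tfrac12b(X)+e(X)-\#(\Omega\cap X)\ \le\ \rho-d.\tag{5}$$
*Suppose that equality holds, and that $X$ is nodal and smooth along $L$. Then, after passing to a subsequence:*

a. *The unassigned points of $Y_n$ converge to $|\beta|$ distinct points of $(X\cap L)\setminus\Omega$, forming a set $\Lambda$. Call the points of $\Lambda\cup(\Omega\cap X)$* old, *and the other points of $X\cap L$* new.

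b. *For a small disc $D$ with center $z$ and for large $n$, the difference $b_D(Y_n)-b_D(X)$ is $2$ if $z$ is new, and $0$ otherwise.*

c. *At an old point, $X$ has the same order of contact with $L$ as $Y_n$ has at the corresponding point.*

*Proof.* Take disjoint small discs around a finite set of points that includes $\Omega$, $X\cap L$ and the branch points of $X$. At a point of $\Omega\setminus X$ we have $e_D(X)=0$ and $e_D(Y_n)\ge1$. There the first inequality of Lemma 3.1 improves the second by $1$. Adding up,
$$\tfrac12b(X)+e(X)+\#(\Omega\setminus X)\ \le\ \tfrac12b(Y_n)+|\alpha|+|\beta|,$$
which is (5).

Now make the further assumptions. For large $n$, every point of $Y_n\cap L$ lies in one of the discs, and each local inequality is an equality:
$$\tfrac12\big(b_D(Y_n)-b_D(X)\big)+e_D(Y_n)=\begin{cases}1&\text{if } z\in\Omega\cup X,\\0&\text{otherwise.}\end{cases}$$
Both terms on the left are nonnegative, and the second is an integer. Pass to a subsequence along which the unassigned points converge. Since the discs may be taken arbitrarily small, (a) and (b) follow.

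At an old point, $b_D(Y_n)=b_D(X)=0$ and $e_D(Y_n)=1$. The marked circle therefore bounds a single sheet of $Y_n$ over $D$, and this sheet carries the only zero of $y$. The winding number of $y$ on its boundary is the same as for the branch of $X$ at $z$. This proves (c). ∎

### 3.3. Proof of Theorem 1.2

Let $X_0$ be general in a component $Z$ of $V\cap H_p$, so that $\dim Z\ge\rho-1$. Let $X$ be as above, of degree $d'$. Put
$$\epsilon=0,\ \ \Omega'=\Omega\cap X\ \ \text{ if } L\subset X_0;\qquad\quad \epsilon=1,\ \ \Omega'=\Omega\cup\{p\}\ \ \text{ if }L\not\subset X_0 .$$
In both cases $\Omega'\subset X$ and $d'\le d-1+\epsilon$. Declare one branch of $X$ at each point of $\Omega'$ assigned, and all its other branches on $L$ unassigned. This gives $X$ a type $(d',\delta',\alpha',\beta',\Omega')$ with
$$|\beta'|=e(X)-\#(\Omega\cap X)-\epsilon.$$

There are finitely many possible types, and $X$ determines $X_0$ up to finitely many choices. So Proposition 2.1 in the form (4), followed by (5), gives
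$$\rho-1\ \le\ \dim Z\ \le\ d'+\tfrac12b(X)+|\beta'|\ \le\ d'+\rho-d-\epsilon\ \le\ \rho-1 .$$
(If $X$ is empty, the second inequality reads $0\le0$.) Equality holds throughout. Thus $d'=d-1+\epsilon$, so $X_0$ is reduced, and $Z$ is a component of $V^{d',\delta'}(\alpha',\beta')(\Omega')$. In particular $X$ is ordinary, and all of Proposition 3.2 applies.

Suppose $L\not\subset X_0$. Every point of $X\cap L$ is then a limit of points of $Y_n\cap L$, so none is new. Hence $X$ has the same orders of contact as $Y_n$, and equality in (5) shows that it has the same genus. Since $p\in\Lambda$, we are in case (a).

Suppose $L\subset X_0$. By Proposition 3.2(a) and (c), the points of $\Omega'$ keep their assigned orders and $\beta'\ge\beta$. The equality of dimensions
$$2(d-1)+g(X)-1+|\beta'|=\rho-1$$
is equivalent to $\delta-\delta'+|\beta'-\beta|=d-1$. As $|\beta'|\le d-1$, it implies $\delta'\le\delta$. We are in case (b).

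Finally, by Proposition 2.1, the general member of a component of any listed variety is ordinary and has no unassigned point in $\Omega\cup\{p\}$. It therefore determines its type, and no two of the varieties share a component. ∎

## 4. The hyperplane section: branches and multiplicities

### 4.1. Two lemmas in one variable

**Lemma 4.1.** *Let $P(x,\lambda)$ be holomorphic near the origin of $\mathbb C\times\mathbb C^N$, with $P(x,0)$ vanishing to order exactly $m\ge1$. Let $i=0$ or $i=m$. Then*
$$P=w^{-i}\,Q(xw^2),\qquad Q(\xi)=\xi^m+a_1(\lambda)\xi^{m-1}+\dots+a_m(\lambda),$$
*for a unit $w(x,\lambda)$ and holomorphic functions $a_k$ vanishing at $0$. For first-order variations of $\lambda$ at $0$, the vector $(\dot a_k)$ and the class of $\dot P$ modulo $x^m$ correspond under a linear isomorphism.*

*Proof.* Write $P(x,0)=x^mw_0^{2m-i}$ with $w_0$ a unit. Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on a sufficiently small disc. The map
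$$\mathcal B^\times\times\mathbb C^m\to\mathcal B,\qquad (w,a)\mapsto w^{-i}Q(xw^2)$$
is holomorphic, and its derivative at $(w_0,0)$ is
$$(\dot w,\dot a)\longmapsto(2m-i)\,x^mw_0^{2m-i-1}\,\dot w+\sum_{k=1}^m\dot a_k\,x^{m-k}w_0^{2m-2k-i}.$$
The first term maps $\mathcal B$ isomorphically onto $x^m\mathcal B$. The coefficients of the $\dot a_k$ have orders $m-1,\dots,0$, so they form a basis modulo $x^m$. Both assertions now follow from the inverse function theorem. ∎

Define the Chebyshev polynomials $T_m(\xi,t)$ by $T_m(u+t/u,\,t)=u^m+(t/u)^m$. Thus $T_1=\xi$, and $T_m=\xi^m-mt\,\xi^{m-2}+\cdots$ for $m\ge2$.

**Lemma 4.2.** *Let $Q(\xi)$ be a monic polynomial of degree $m\geq 1$, and let $s\ne0$.*

a. *$Q^2-4s\xi^m$ has no root of odd multiplicity if and only if $Q=\xi^m+s$.*

b. *$Q^2-4s$ has exactly two roots of odd multiplicity if and only if $Q=T_m(\xi-c,t)$ for some $c,t$ with $t^m=s$.*

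*Proof.* (a) Suppose $Q^2-4s\xi^m=S^2$ with $S$ monic of degree $m$. Then $(Q+S)(Q-S)=4s\xi^m$, and $Q+S$ has leading term $2\xi^m$. So $Q+S=2\xi^m$ and $Q-S=2s$. Conversely, $(\xi^m+s)^2-4s\xi^m=(\xi^m-s)^2$.

(b) The condition says that $Q^2-4s=\big((\xi-c)^2-4t\big)S^2$, with $t\neq0$ and $S$ monic of degree $m-1$. On substituting $\xi=c+u+t/u$, it becomes
$$\big(Q+(u-t/u)S\big)\big(Q-(u-t/u)S\big)=4s .$$
Both factors are units of $\mathbb C[u,u^{-1}]$, hence monomials. By its leading term, the first is $2u^m$. The substitution $u\mapsto t/u$ exchanges the factors, so the second is $2(t/u)^m$. Thus $Q=T_m(\xi-c,t)$ and $s=t^m$. For the converse take $S=\big(u^m-(t/u)^m\big)/(u-t/u)$, which is a polynomial in $u+t/u$. ∎

### 4.2. Near a curve not containing $L$

From now on we work with polynomials instead of curves, that is, with the affine cones over our varieties. This changes neither branches nor multiplicities. For a tuple $r=(r_{i,j})_{j\le\beta_i}$, now of points of $L$, put
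$$h_r(x)=\prod(x-p_{i,j})^i\prod(x-r_{i,j})^i .$$

If $z$ is a node of $\{F_0=0\}$, each $F$ near $F_0$ has a unique critical point near $z$. Let $\gamma_z(F)$ be the critical value. It vanishes exactly when the node persists, and its derivative at $F_0$ is $\dot F\mapsto\dot F(z)$.

Let $F_0$ define an ordinary curve of the given type. A nearby ordinary curve of this type has equally many nodes and equally many points on $L$. So every node persists and no point of contact splits. Conversely, these conditions preserve the type. Hence near $F_0$ the variety $V$ is given by
$$\gamma_z(F)=0\ \text{ for all nodes } z,\qquad F(x,0)=s\,h_r(x),\tag{6}$$
with $(s,r)$ near its initial value.

By Lemma 2.2, the map $F\mapsto\big(F(x,0),(\gamma_z(F))_z\big)$ is a submersion. The map $(s,r)\mapsto sh_r$ is an immersion, since its logarithmic derivative is $\dot s/s-\sum i\,\dot r_{i,j}/(x-r_{i,j})$. So $V$ is smooth at $F_0$, and the $r_{i,j}$ are part of a coordinate system on it.

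*Proof of Theorem 1.3(a).* A general member of $V'$ is also an ordinary curve of the original type, with an unassigned point $r_{k,j}$ equal to $p$. Near it, the equation of $H_p$ on $V$ is $F(p)=sh_r(p)$. This is a unit times $(p-r_{k,j})^k$. ∎

### 4.3. Near a curve containing $L$

*Proof of Theorem 1.3(b).* Let $X=\{G_0=0\}$ be general in $V'$, and put $F_0=yG_0$. Then $X$ is ordinary, $X\cap\Omega=\Omega'$ and $p\notin X$. By admissibility, equality holds in (5).

Choose a set $\Lambda$ of unassigned points of $X$ containing $\beta_i$ points of order $i$ for each $i$. There are $\binom{\beta'}\beta$ choices. Call the points of $\Omega'\cup\Lambda$ old. The other $\kappa=|\beta'-\beta|$ points of $X\cap L$ are new; let their orders be $m_1,\dots,m_\kappa$. Consider the polynomials
$$F=y\,G+s\,h_r(x),\qquad\deg G\le d-1,$$
where $(G,r,s)$ runs over a small neighborhood $\mathcal P$ of $(G_0,\Lambda,0)$.

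**Step 1: the discriminant at a point of $X\cap L$.** Let $z\in X\cap L$ have order $m$. Put $i=m$ if $z$ is old and $i=0$ if $z$ is new. If $z\in\Lambda$, measure $x$ from the corresponding moving point of $r$; otherwise measure it from $z$. Then $h_r$ is a unit times $x^i$.

On the vertical line through $z$, the polynomial $F_0$ has a double zero at $y=0$. Weierstrass preparation therefore gives
$$F=U\cdot(y^2+A_1y+A_0),$$
where $U$ is a unit and $A_0,A_1$ are holomorphic in $x$ and the parameters. Setting $y=0$ shows that $A_0=s\,x^iE$ with $E$ a unit. Put $P=A_1/\sqrt E$. Setting $s=0$ shows that
$$P|_{s=0}=\text{unit}\cdot G(x,0).\tag{7}$$
So Lemma 4.1 applies to $P$ and yields a monic polynomial $Q_z$. In the local coordinate $\xi=xw^2$, the discriminant is
$$A_1^2-4A_0=E\,(P^2-4sx^i)=Ew^{-2i}\big(Q_z(\xi)^2-4s\,\xi^i\big).\tag{8}$$

The normalization of a double cover is branched exactly at the zeros of odd order of its discriminant. All roots of the polynomial in (8) tend to $0$ at the base point of $\mathcal P$. Let $D$ be a sufficiently small disc around the projection of $z$. For parameters close to the base point with $s\ne0$, the curve $F=0$ then satisfies
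$$\begin{array}{llcl}
z\text{ old:}& b_D=0&\iff& Q_z=\xi^m+s,\\
z\text{ new:}& b_D=2&\iff& Q_z=T_m(\xi-c,t)\text{ for some }c,t\text{ with }t^m=s,\\
z\text{ a node of }X\text{:}& b_D=0&\iff&\gamma_z(F)=0.
\end{array}\tag{9}$$
The first two lines are Lemma 4.2. In the third, the discriminant has two zeros in $D$, and they coincide exactly when the node persists.

Let $W_\Lambda\subset\mathcal P$ be the set defined by all the right-hand conditions in (9), now allowing $s=0$.

**Step 2: the structure of $W_\Lambda$.** We claim that $s$, the $\gamma_z$ and the non-leading coefficients of all the $Q_z$ are part of a coordinate system on $\mathcal P$. To see this, vary $G$ alone. At a node, $\dot\gamma_z=y(z)\dot G(z)$ with $y(z)\ne0$. By (7) and Lemma 4.1, prescribing $\dot Q_z$ amounts to prescribing $\dot G(x,0)$ modulo $x^m$ at $z$. The orders $m$ add up to $d-1$, so Lemma 2.2 for $X$ lets us prescribe all these data at once. This proves the claim.

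In the second line of (9), $c$ and $t$ are polynomial functions of $s$ and the coefficients of $Q_z$. Therefore
$$W_\Lambda\cong\Gamma\times(\text{a smooth germ}),\qquad \Gamma=\{(s,t_1,\dots,t_\kappa):\ t_j^{m_j}=s\ \text{ for all } j\}.\tag{10}$$

On $s=0$ the equations say that $Q_z=\xi^m$ at old points, that $Q_z=(\xi-c)^m$ at new points, and that $G$ keeps its nodes. By (7), the conditions on the $Q_z$ mean that $G(x,0)$ keeps an $m$-fold zero near each $z$, and that the old zeros are at $\Omega'$ and $r$. Comparing with (6) for $V'$, we see that $(G,r,0)\mapsto G$ is a bijection from $W_\Lambda\cap\{s=0\}$ to the germ of $V'$.

**Step 3: comparison with $V$.** The polynomial $F$ determines $G$ and $s$. If $s\ne0$, it also determines $r$, and hence $\Lambda$. Together with Step 2, this shows that $(G,r,s)\mapsto F$ is injective on each $W_\Lambda$. It is thus a finite map of germs, with analytic image, and the images for different $\Lambda$ meet only along $s=0$. We claim that their union is the germ of $V$ at $F_0$.

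Take a point of $W_\Lambda$ with $s\ne0$; such points are dense by (10). The curve $F=0$ is reduced, because $F_0=0$ is, and it cuts $L$ in the divisor of $h_r$. It is smooth at the points of this divisor. Indeed, near an old point the polynomial in (8) equals $s^2\ne0$ at $\xi=0$, and at the points of $\Omega\setminus\Omega'$ the curve $F_0=0$ is already smooth.

The ramification at smooth points of $F_0=0$ is conserved under deformation. So (9) gives $b=b(X)+2\kappa$, and by the equality in (5) this says that the genus is $g$. Hence $F\in V$. In particular $V'\subset V\cap H_p$.

Conversely, let $F_n\to F_0$ define ordinary curves of the given type. Pass to a subsequence as in Proposition 3.2. By parts (a) and (c), we have $F_n=yG_n+s_nh_{r_n}$ with $s_n\neq0$ and $(G_n,r_n,s_n)\to(G_0,\Lambda,0)$, for one of our sets $\Lambda$. By part (b) and (9), this triple lies in $W_\Lambda$ for large $n$. Ordinary curves are dense in $V$, so the claim follows.

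**Step 4: counting.** Put $\ell=\operatorname{lcm}(m_1,\dots,m_\kappa)=\operatorname{lcm}(\beta'-\beta)$. The branches of $\Gamma$ have the injective parametrizations
$$s=\tau^\ell,\qquad t_j=\zeta_j\,\tau^{\ell/m_j},\qquad\text{where }\zeta_j^{m_j}=1.$$
Over a given $s\ne0$ the curve $\Gamma$ has $\prod m_j=I^{\beta'-\beta}$ points, $\ell$ on each branch. So it has $I^{\beta'-\beta}/\ell$ branches. By (10) and Step 3, $V$ has $\binom{\beta'}\beta I^{\beta'-\beta}/\ell$ branches at $F_0$.

The normalization of each branch is the product of the $\tau$-disc and a smooth germ, and its divisor $\tau=0$ maps bijectively to $V'$. The equation of $H_p$ is $F(p)=s\,h_r(p)$, which is a unit times $\tau^\ell$. Each branch therefore meets $H_p$ with multiplicity $\ell$ along $V'$. Theorem 1.3 is proved, and with it Theorem 1.1. ∎

## References

[AC] E. Arbarello and M. Cornalba, *Footnotes to a paper of Beniamino Segre*. Math. Ann. 256 (1981).

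[B] F. Bastianelli, C. Ciliberto, T. Dedieu, C. Galati, M. Lelli-Chiesa and E. Sernesi, *The Caporaso–Harris–Ran degeneration principle: proof and applications*. arXiv:2505.09623.

[CH1] L. Caporaso and J. Harris, *Parameter spaces for curves on surfaces and enumeration of rational curves*. Compositio Math. 113 (1998).

[CH2] L. Caporaso and J. Harris, *Counting plane curves of any genus*. Invent. Math. 131 (1998); arXiv:alg-geom/9608025.

[GM] A. Gathmann and H. Markwig, *The Caporaso–Harris formula and plane relative Gromov–Witten invariants in tropical geometry*. Math. Ann. 338 (2007).

[H] J. Harris, *On the Severi problem*. Invent. Math. 84 (1986).

[HM] J. Harris and D. Mumford, *On the Kodaira dimension of the moduli space of curves*. Invent. Math. 67 (1982).

[IP] E. Ionel and T. Parker, *The symplectic sum formula for Gromov–Witten invariants*. Ann. of Math. 159 (2004).

[K] J. Kollár, *Rational curves on algebraic varieties*. Springer (1996).

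[Le] N. Levinson, *A canonical form for an analytic function of several variables at a critical point*. Bull. Amer. Math. Soc. 66 (1960).

[Li] J. Li, *A degeneration formula of GW-invariants*. J. Differential Geom. 60 (2002).

[M] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*. J. Amer. Math. Soc. 18 (2005).

[R] Z. Ran, *Enumerative geometry of singular plane curves*. Invent. Math. 97 (1989).

[S] E. Shustin, *A tropical approach to enumerative geometry*. St. Petersburg Math. J. 17 (2006).

[Sh] V. Shevchishin, *On the local version of the Severi problem*. arXiv:math/0207048.

[SS] M. Shoval and E. Shustin, *Counting curves of any genus on $\mathbb P^2_7$*. arXiv:1108.3089.

[V] R. Vakil, *Counting curves on rational surfaces*. Manuscripta Math. 102 (2000); see also arXiv:alg-geom/9709003.

[Z] O. Zariski, *Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes*. Amer. J. Math. 104 (1982).
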